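\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\pt}{\tilde p}
\newcommand{\lh}{\hat\lambda}
\newcommand{\LL}{{\cal L}}
\newcommand{\DD}{{\cal D}}

\begin{document}

\title{\bf UV/IR Mixing at Two Loops\\ and the Fate of the Tachyonic Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend to two loops the open Wilson line action for the infrared poles of four-dimensional non-commutative $U(N)$ gauge theories. For arbitrary massless adjoint matter the new terms are finite and depend on a single coefficient, which we calculate. At large $N$ this gives the next-to-leading dispersion relation of the $U(1)$ photon. We also show that no higher order of the planar expansion is more singular than the one-loop pole, up to logarithms. The tachyon of the pure gauge theory therefore survives to all planar orders, and it is governed by the running coupling at the scale $1/|\theta p|$. Equal numbers of bosons and fermions do not suffice to remove the pole. If its potential vanishes on commuting scalars, such a theory has a tachyon at one or two loops, unless the one-loop scalar poles vanish and the Yukawa couplings are commutators.
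\end{abstract}

\section{Introduction}

In a non-commutative field theory, a loop that carries a Moyal phase is cut off at momenta of order $1/|\pt|$, where $\pt^\mu=\theta^{\mu\nu}p_\nu$ and $p$ is an external momentum. Ultraviolet divergences then reappear as infrared singularities \cite{MRS}. In a $U(N)$ gauge theory the strongest of them affects the $U(1)$ photon polarized along $\pt$. At one loop \cite{Hay,MST,Ruiz,LLT}
\begin{equation}
E^2=\vec p^{\,2}-\frac{\nu\lambda}{\pi^2\pt^2}\,,\qquad \nu=N_B-N_F\,,\qquad \lambda=g^2N\,,
\label{disp1}
\end{equation}
where $N_B$ and $N_F$ count the adjoint degrees of freedom. For $\nu>0$ the long wavelength modes are unstable.

Armoni and Lopez \cite{AL}, and independently Van Raamsdonk \cite{MVR}, showed that the one-loop poles belong to a gauge invariant action quadratic in the straight open Wilson line $W(p)$. This action and its logarithmic companion were studied further in \cite{KKRS,LT}. The relation to closed string tachyons proposed in \cite{AL} was sharpened in \cite{ALU}. All these are one-loop results. The instability has also been seen on the lattice \cite{BNSV}.

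Less is known at higher loops. Cubic couplings of open Wilson lines were found for scalar theories in \cite{KLRS}. For gauge theories the closest work is that of Jiang and Nicholson \cite{JN,Nich}. They observed that $L+1$ Wilson lines appear at $L$ loops, and they obtained the form of the two-loop term in the Wilsonian action, without its coefficient. They also found a divergence in the two-loop correction to the pole, and no term that would renormalize the coupling. From this it was argued that perturbation theory fails without supersymmetry. To our knowledge the next correction to \eqref{disp1} has not been calculated.

In this paper we calculate it, and we bound the corrections that follow. Our results are these. Consider $n_s$ real scalars and $n_f$ Weyl fermions in the adjoint, with quartic couplings $h$ and Yukawa couplings $y$ as in \eqref{action} below. Through two loops the gauge field poles are described by
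\begin{equation}
\begin{split}
S^I_{eff}={}&-\frac1{2\pi^2}\Big(\nu-\frac{\kappa\lambda}{4\pi^2}\Big)\int_p\frac{W'(p)\,W'(-p)}{\pt^4}\\
&+\frac{\kappa g^2}{8\pi^4}\int_{p_1,p_2}\frac{W'(p_1)\,W'(p_2)\,W'(-p_1-p_2)}{\pt_1^2\,\pt_2^2}\,,
\end{split}
\label{main1}
\end{equation}
where $W'$ is $W$ without its field independent term, and
\begin{equation}
\kappa=1+\frac54n_s-n_f+\frac14h_{iijj}-\frac12|y|^2\,.
\label{kappa}
\end{equation}
The term proportional to $\nu$ is the action of \cite{AL,MVR}. For any $N$, \eqref{main1} is the leading multi-trace term generated by loop momenta of order $1/|\pt|$. For any number of external $U(1)$ photons we show that softer loop momenta do not change it.

In the planar limit we obtain
\begin{equation}
E^2=\vec p^{\,2}-\frac{\lambda}{\pi^2\pt^2}\left\{\nu+\frac{\lambda}{8\pi^2}\Big[\nu\beta_0\LL-\frac{\nu(\nu-1)}3-2\kappa\Big]+O(\lambda^2\log^k\lambda)\right\}.
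\label{main2}
\end{equation}
Here $\lambda$ is the $\overline{\rm MS}$ coupling at a scale $\mu\sim1/|\pt|$, $k$ is a finite integer, and
\begin{equation}
\LL=\log\frac{\mu^2\pt^2e^{2\gamma_E}}4\,,\qquad \beta_0=\frac{11}3-\frac{n_s}6-\frac{2n_f}3\,.
\end{equation}
The error estimate comes from a power counting that holds at every loop order. Thus the instability of the large $N$ pure gauge theory is not a product of the one-loop approximation. Finally, $\kappa$ is not proportional to $\nu$. When $N_B=N_F$ it decides the stability of the photon, and a sum rule fixes its sign in a large class of models.

Section 2 contains the amplitudes that we need. In section 3 we derive \eqref{main1} and the all-order bound. Section 4 derives and checks \eqref{main2}, and treats the scalars of the type 0 model of \cite{AL}. Section 5 deals with $N_B=N_F$, and section 6 is a discussion.

We work in Euclidean space, with $e^{ikx}\star e^{ipx}=e^{-\frac i2k\cdot\pt}e^{i(k+p)x}$ and $\int_p=\int d^4p/(2\pi)^4$. Dispersion relations refer to $\theta^{0i}=0$ and $p^2=\vec p^{\,2}-E^2$. Loops are regulated in $d=4-2\epsilon$ dimensions, with $n_s$ and the size of the spinors fixed. Scaleless integrals vanish, so the planar scalar masses are zero. We write $\lh=\lambda/8\pi^2$, which runs as $d\lh/d\log\mu^2=-\beta_0\lh^2$. The genus of a graph is that of the double-line graph with its external legs removed. The planar limit keeps genus zero, with the legs on arbitrary faces.

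\section{Field Theory Calculations -- \newline The Propagator and the Vacuum Graphs}

The theories we consider have the action
\begin{equation}
\begin{split}
S=\frac1{g^2}\int d^4x\,\tr\Big[&\frac14F_{\mu\nu}F_{\mu\nu}+\frac12D_\mu\phi^iD_\mu\phi^i+\bar\psi_I\bar\sigma_\mu D_\mu\psi^I\\
&+\frac14h_{ijkl}\,\phi^i\phi^j\phi^k\phi^l+\big(y^i_{IJ}\,\phi^i\psi^I\psi^J+{\rm h.c.}\big)\Big],
\end{split}
\label{action}
\end{equation}
with $D=\partial-i[A,\cdot\,]$ and star products understood. The tensor $h$ is cyclic, the $y^i$ are complex $n_f\times n_f$ matrices, and $|y|^2=\sum|y^i_{IJ}|^2$. We keep $h$ and $y$ fixed as $\lambda\to0$. We have $\nu=2+n_s-2n_f$, which becomes $\nu_d=\nu-2\epsilon$ in $d$ dimensions.

The potential $-\frac14\tr[\phi^i,\phi^j]^2$ corresponds to
\begin{equation}
h_{ijkl}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}-2\delta_{ik}\delta_{jl}\,,\qquad h_{iijj}=n_s(n_s-1)\,.
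\label{hcomm}
\end{equation}
The theory on electric D3-branes of type 0B has this potential, $n_s=6$ and $n_f=0$. We use the background field method \cite{Abbott}, in Feynman gauge unless stated otherwise.

\subsection{The One-Loop Propagator}

On the shell \eqref{disp1} we have $p^2\sim\lambda/\pt^2$. The one-loop terms of order $p^2$ are then as large as the two-loop pole, so we need them with their constants. The integrals are standard \cite{Hay,MR,KT}.

Take $A_\mu={\cal A}_\mu{\bf 1}$ and write the quadratic effective action as $\frac{N^2}2\int_p{\cal A}_\mu\Gamma_{\mu\nu}{\cal A}_\nu$. With $T_{\mu\nu}=p^2\delta_{\mu\nu}-p_\mu p_\nu$,
\begin{equation}
\Gamma_{\mu\nu}=\frac1\lambda T_{\mu\nu}+\Pi_{\mu\nu}(0)-\Pi_{\mu\nu}(\pt)\,,
\end{equation}
where
\begin{equation}
\Pi_{\mu\nu}(\ell)=\int_ke^{ik\cdot\ell}\left\{\nu_d\Big[\frac{2\delta_{\mu\nu}}{k^2}-\frac{(2k+p)_\mu(2k+p)_\nu}{k^2(k+p)^2}\Big]+\frac{(2n_f-8)\,T_{\mu\nu}}{k^2(k+p)^2}\right\}.
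\end{equation}
The last term comes from the magnetic moments of the fermions and gluons. Introduce Schwinger parameters, use $\ell\cdot p=0$, and put $M^2=t(1-t)p^2$. The identity
\[
1-\int_0^1dt\,e^{-sM^2}=\frac{sp^2}2\int_0^1dt\,(1-2t)^2e^{-sM^2}
\]
combines the terms in $\delta_{\mu\nu}$, and gives
\begin{equation}
\begin{split}
\Pi_{\mu\nu}(\ell)=\int_0^1dt\int_0^\infty&\frac{s\,ds}{(4\pi s)^{d/2}}\,e^{-sM^2-\ell^2/4s}\\
&\times\Big\{\big[\nu_d(1-2t)^2+2n_f-8\big]T_{\mu\nu}+\nu_d\frac{\ell_\mu\ell_\nu}{s^2}\Big\}.
\end{split}
\label{Pi}
\end{equation}

The square bracket integrates over $t$ to $-2\beta_0-2\epsilon/3$. Its $s$ integral, multiplied by $16\pi^2$, is $1/\epsilon-\log(M^2/\mu^2)$ at $\ell=0$ and $2K_0(M|\pt|)$ at $\ell=\pt$. For small $M|\pt|$ the difference is $1/\epsilon+\LL$. The $s$ integral of the last term is
\[
\frac{M^2}{2\pi^2\pt^2}K_2(M|\pt|)=\frac1{\pi^2\pt^4}-\frac{M^2}{4\pi^2\pt^2}+\dots
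\]
After minimal subtraction, the component of $\Gamma_{\mu\nu}$ along $\pt$ is
\begin{equation}
\Gamma_\parallel=\frac{p^2}\lambda\Big[1+\lh\Big(\frac{\nu-1}3-\beta_0\LL\Big)\Big]-\frac\nu{\pi^2\pt^2}+O\big(p^4\pt^2\log(p^2\pt^2)\big)\,.
\label{oneloop}
\end{equation}

\subsection{The Vacuum Integrands}

A genus zero vacuum graph with $L$ loops has $L+1$ faces. Give each face a momentum $q_a$, so that the line between two faces carries $q_{ab}=q_a-q_b$. Let $g^{2L-2}N^{L+1}I_L(q)$ be the sum of the 1PI vacuum integrands, with no shifts of the loop momenta. Up to a constant,
\begin{equation}
I_1=\frac{\nu_d}2\log q_{12}^2\,.
\label{I1}
\end{equation}

At two loops put $k_1=q_{23}$, $k_2=q_{31}$, $k_3=q_{12}$, $\DD=k_1^2k_2^2k_3^2$ and $J=1/(k_1^2k_2^2)$. We write $\simeq$ for equality after symmetrization over the faces. Since $\sum k_i=0$,
\begin{equation}
k_i^2/\DD\simeq J\,,\qquad k_i\cdot k_j/\DD\simeq-J/2\quad(i\neq j)\,.
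\end{equation}
The graphs built from gauge vertices have the colour factor $2N^3-2N$, of which $2N^3$ has genus zero. The $h$ vertex has two genus zero contractions. A pair of conjugate Yukawa vertices has one. The contributions to $I_2/2$ are:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
graph & integrand & coefficient of $J$\\ \hline
four-gluon vertex & $\frac14d(d-1)J$ & $\frac14d(d-1)$\\
three-gluon vertices & $-\frac1{12}(d-1)\sum_{i<j}(k_i-k_j)^2/\DD$ & $-\frac34(d-1)$\\
ghost loop & $-\frac12k_1\cdot k_2/\DD$ & $\frac14$\\
scalar seagull & $\frac12d\,n_sJ$ & $\frac12d\,n_s$\\
scalar loop with a gluon & $-\frac14n_s(k_1-k_2)^2/\DD$ & $-\frac34n_s$\\
fermion loop with a gluon & $(d-2)\,n_f\,k_1\cdot k_2/\DD$ & $-\frac12(d-2)n_f$\\
quartic vertex & $\frac14h_{iijj}J$ & $\frac14h_{iijj}$\\
fermion loop with a scalar & $|y|^2\,k_1\cdot k_2/\DD$ & $-\frac12|y|^2$
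\end{tabular}
\end{center}
At $d=4$ the last column adds up to \eqref{kappa}, so
\begin{equation}
I_2\simeq\frac{2\kappa}{q_{13}^2\,q_{23}^2}\,.
\label{I2}
\end{equation}
This reduction to two propagators is familiar from reduced models and thermal potentials \cite{HNT,DGK}, and it was noted in the present setting in \cite{Nich}.

The pure gauge theory has $\kappa=1$ and the type 0 theory has $\kappa=16$. Supersymmetry provides a check. The ${\cal N}=1,2,4$ vector multiplets have $(n_s,n_f)=(0,1),(2,2),(6,4)$, the potential \eqref{hcomm}, and $|y|^2=n_sn_f$. In each case $\kappa=0$. A superpotential $\frac w3\tr\Phi^3$ adds $2|w|^2$ to $h_{iijj}$ and $|w|^2$ to $|y|^2$, and so preserves $\kappa=0$.

\section{The Effective Action -- \newline Beyond One Loop}

The expansion parameter in the infrared is $\eta\sim|p||\pt|$. By dimensional analysis we may reach $\eta\to0$ by scaling $p_i\to\eta p_i$ and $\theta\to\theta/\eta$, at fixed $\pt_i$. We assume that no proper partial sum of the $\pt_i$ vanishes. A momentum is called hard if it is of order $1/|\pt|$, and soft if it is of order $|p|$.

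We use the standard asymptotic expansion of Euclidean Feynman integrals \cite{Wein,Smir}. It is a sum over the ways of declaring the lines hard or soft, consistently with momentum conservation. In each term the hard subgraphs are Taylor expanded in the soft and external momenta, and all integrals are taken over the whole of $d$-dimensional momentum space. Poles in $\epsilon$ cancel between terms of the same order in $\eta$ and leave powers of $\log\eta$.

\subsection{The Poles}

We first need the Moyal phase of a genus zero graph \cite{Filk} in terms of the face momenta. Choose a routing of the external momenta. At a given vertex, let leg $j$ lie between corners $j-1$ and $j$. Its incoming momentum is $q_j-q_{j-1}+u_j$. Here $q_j$ is the momentum of the face that contains corner $j$, and $u_j$ is a sum of external momenta. Since $\sum u_j=0$ we can write $u_j=w_j-w_{j-1}$. The phase of the vertex is $e^{-i\varphi/2}$, with
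\begin{equation}
\begin{split}
\varphi&=\sum_j(q_{j-1}+w_{j-1})\,\theta\,(q_j+w_j)\\
&=\sum_j\big[q_{j-1}\theta q_j+(q_{j-1}+q_j)\theta u_j+w_{j-1}\theta w_j\big]\,.
\end{split}
\end{equation}
At the other end of an internal line the two faces are interchanged and $u_j$ changes sign. The first two terms therefore cancel on internal lines. An external leg $i$ has the same face $a(i)$ on both sides, and contributes $2q_{a(i)}\cdot\pt_i$. The third term is of order $\eta$ and contains no loop momenta. Up to this constant, the total phase is
\begin{equation}
\exp\Big(-i\sum_a q_a\cdot\tilde P_a\Big)\,,
\label{phase}
\end{equation}
where $P_a$ is the total external momentum entering face $a$.

The factor \eqref{phase} is smooth and independent of $\eta$. It sets the hard scale and creates no new singular configurations of momenta. Ultraviolet divergences come only from subgraphs whose loop momenta are absent from it. They are removed by the single-trace counterterms of the commutative planar theory. If such a subgraph has several boundaries, it encloses a scaleless tadpole and needs no counterterm.

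Now take all lines hard and work at order $\eta^0$. Apart from \eqref{phase}, the integrand is that of the commutative theory in a constant background. Suppose first that the background is diagonal, with eigenvalues $A_a$. In the background gauge it enters only through $D$. On the $(ab)$ component of a field, $-iD=(q_b+A_b)-(q_a+A_a)$. The sum over all insertions is therefore $I_L(q_a+A_a)$.

For general matrices this determines the symmetrized trace on each face. The remaining terms contain $[A_\mu,A_\nu]$, and so belong to operators with field strength insertions. They are absent for $U(1)$ legs. With $n_a$ legs on face $a$, we obtain
\begin{equation}
\begin{split}
&g^{2L-2}\int_{q_1,\dots,q_L}e^{-i\sum q_a\cdot\tilde P_a}\prod_a\frac{\tr(A\cdot\partial/\partial q_a)^{n_a}}{n_a!}\;I_L(q)\\
&\qquad=g^{2L-2}\,{\cal K}_L(\tilde P)\prod_a\frac{\tr(i\tilde P_a\cdot A)^{n_a}}{n_a!}\,.
\end{split}
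\label{legs}
\end{equation}
We have set $q_{L+1}=0$, integrated by parts, and defined
\begin{equation}
{\cal K}_L(\tilde P)=\int_{q_1,\dots,q_L}e^{-i\sum q_a\cdot\tilde P_a}\,I_L(q)\,.
\end{equation}

The straight open Wilson line \cite{IIKK,GHI} can be written as a star exponential \cite{IIKK,MVR},
\begin{equation}
W(p)=\int d^4x\,\tr\exp_\star\big(-ip\cdot x+i\pt\cdot A\big)=N(2\pi)^4\delta^4(p)+W'(p)\,.
\end{equation}
Its vertices differ from those of the ordinary exponential only through the phases $p_i\cdot\pt_j=O(\eta)$. The sum of \eqref{legs} over the $n_a$ is thus the order $\eta^0$ part of the gauge invariant functional
\begin{equation}
S^I_L=g^{2L-2}\int_{P_1,\dots,P_L}{\cal K}_L(\tilde P)\prod_{a=1}^{L+1}W(P_a)\,,\qquad \sum_aP_a=0\,.
\label{SL}
\end{equation}
This is the structure anticipated in \cite{Nich}, with a normalized kernel. The product is symmetric in the faces, which justifies the use of $\simeq$ in section 2.2.

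At one loop, \eqref{I1} gives ${\cal K}_1=-\nu/(2\pi^2\pt^4)$, as in \cite{AL,MVR}. At two loops, \eqref{I2} gives
\begin{equation}
{\cal K}_2=2\kappa\,G(\tilde P_1)\,G(\tilde P_2)\,,\qquad G(\ell)=\int_k\frac{e^{-ik\cdot\ell}}{k^2}=\frac1{4\pi^2\ell^2}\,.
\end{equation}
If face 1 or face 2 has no legs, its integral is scaleless and vanishes. If face 3 has no legs, it supplies a factor $N$ and sets $P_2=-P_1$. This gives the double-trace kernel $\kappa\lambda/(8\pi^4\pt^4)$. If all faces have legs, we get the second line of \eqref{main1}.

The one-loop graphs with a counterterm add nothing at this order. Indeed \eqref{I1} does not depend on the couplings, the gauge parameter or the normalization of the quantum fields. Moreover, a two-loop graph of genus one has a single face, and so a single trace. This establishes \eqref{main1} as the multi-trace hard contribution for every $N$.

We can now see why the two difficulties raised in \cite{JN,Nich} do not affect this term in four dimensions. If the empty face 3 is integrated first, the result is
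\[
\int_{q_3}\frac1{q_{13}^2q_{23}^2}=\frac1{16\pi^2}\Big(\frac1\epsilon+2-\log\frac{q_{12}^2}{\mu^2}\Big).
\]
The divergence does not depend on $q_{12}$. Its Fourier transform is $\delta^4(\pt)$, and $W'(p)$ vanishes at $\pt=0$. Nor is a coupling renormalization needed, since the one-loop term contains no coupling. The running enters the dispersion relation through the kinetic term in \eqref{oneloop}.

\subsection{The Soft Momenta}

Consider a region with at least one soft line, and shrink each connected hard subgraph to a vertex. Let $\Delta_v$ be the dimension of a vertex of the reduced graph. It counts $1$ for each soft boson or ghost leg, $3/2$ for each soft fermion leg, and $1$ for each power of a soft or external momentum. External legs are not counted. A connected graph with $I$ lines and $V$ vertices has $I-V+1$ loops. The region therefore scales as $\eta^\omega$, with
\begin{equation}
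\omega=4(I-V+1)-4I+\sum_v\Delta_v=4+\sum_v(\Delta_v-4)\,.
\label{omega}
\end{equation}

\medskip\noindent
{\it Two loops, any number of $U(1)$ photons.} A background ${\cal A}_\mu{\bf 1}$ enters the Feynman rules only through star commutators. On a soft line each commutator gives a factor $2\sin(k\cdot\pt_i/2)=O(\eta)$. Its two terms place the leg on adjacent faces, so both have genus zero. Hence every elementary vertex has $\Delta_v\geq4$, with or without external legs.

If all lines are soft, this gives $\omega\geq4$. Otherwise there is exactly one hard subgraph, because there are only two loops. It has at least two soft legs, so $\omega\geq2$. We conclude that the renormalized genus zero 1PI functions of $U(1)$ photons, at one and two loops, equal the vertices of \eqref{main1} up to terms of relative order $\eta$. Soft momenta first contribute at order $\eta^2$, up to logarithms.

For $SU(N)$ legs the sine is absent. A soft loop attached to a one-loop hard vertex can then compete with the two-loop hard term, and \eqref{main1} has to be read as a Wilsonian action.

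\medskip\noindent
{\it Two legs, any number of loops.} Take a 1PI graph of genus zero with two external bosons, on faces $a$ and $b$. We claim that $\omega\geq0$ in every region.

Let $H$ be a connected hard subgraph without external legs. Its loop momenta appear in \eqref{phase} only if $H$ separates $a$ from $b$ on the sphere. If it does not, it is scaleless and vanishes. If it does, each external leg is attached to a part of the graph that lies in its own component of the complement of $H$. Each of these two parts is joined to the rest only by soft lines that end on $H$. Since the graph is 1PI, each needs at least two such lines. Thus $\Delta_H\geq4$.

Elementary vertices without external legs also have $\Delta_v\geq4$. At most two vertices carry external legs. Each of them has at least two soft legs, again because the graph is 1PI, so $\Delta_v\geq2$. Then \eqref{omega} gives $\omega\geq4-2-2=0$, as claimed.

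In the planar limit, the $L$-loop term of a bosonic $U(1)$ two-point function therefore has the expansion
\begin{equation}
\Gamma^{(L)}\sim\frac{\lambda^{L-1}}{\pt^2}\sum_{j\geq0}\eta^j\,{\cal P}_{L,j}(\log\eta,\LL)\,,\qquad\eta=|p||\pt|\,,
\label{bound}
\end{equation}
where the ${\cal P}_{L,j}$ are polynomials. The stronger singularities caused by repeated insertions of the pole in an internal line \cite{MRS} need a $U(1)$ field inside a loop. They have higher genus and are suppressed by $1/N^2$.

\section{The Dispersion Relations}

\subsection{The Photon}

By \eqref{phase}, the planar two-point function depends on $\theta$ only through $\pt$. Transversality and Bose symmetry leave the two structures $T_{\mu\nu}$ and $\pt_\mu\pt_\nu$. The symmetry $\phi\to-\phi$, $\psi\to i\psi$ of the Feynman rules forbids mixing with the scalars. The dispersion relation of the mode along $\pt$ is therefore $\Gamma_\parallel=0$.

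Since $W'(p)=iN\pt\cdot{\cal A}(p)+\dots$, the two-loop term of \eqref{main1} adds $2\kappa\lh/(\pi^2\pt^2)$ to $\Gamma_\parallel$. There is no two-loop term of relative order $\eta$. By section 3.2 it would come from the hard region and be linear in $p$, and $p\cdot\pt=0$. Combining this with \eqref{oneloop} and \eqref{bound},
\begin{equation}
\lambda\pt^2\,\Gamma_\parallel=\eta^2\Big[1+\lh\Big(\frac{\nu-1}3-\beta_0\LL\Big)\Big]-\frac\lambda{\pi^2}\big(\nu-2\kappa\lh\big)+O(\lambda\eta^4,\,\lambda^2\eta^2,\,\lambda^3)\,,
\label{Gpar}
\end{equation}
where the errors hold up to logarithms. At the zero, $\eta^2=O(\lambda)$, so all three errors are of order $\lambda^3$ at most. Solving for $p^2$ gives \eqref{main2}.

A tachyonic zero lies at $p^2>0$, inside the Euclidean domain where the expansion was derived. A zero at $p^2<0$ is reached by continuing the expansion. By \eqref{bound} the solution can be iterated to any order, and each further term vanishes faster than the leading one as $\lambda\to0$.

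For the pure gauge theory and for the type 0 theory we find, respectively,
\begin{align}
E^2&=\vec p^{\,2}-\frac{2\lambda}{\pi^2\pt^2}\Big[1+\lh\Big(\frac{11}3\LL-\frac43\Big)+\dots\Big]\,,\label{YM}\\
E^2&=\vec p^{\,2}-\frac{8\lambda}{\pi^2\pt^2}\Big[1+\lh\Big(\frac83\LL-\frac{19}3\Big)+\dots\Big]\,.\label{type0}
\end{align}
The logarithm vanishes at $\mu=2e^{-\gamma_E}/|\pt|$. The pure gauge theory is asymptotically free, so its expansion improves as $\pt\to0$. If $\Lambda$ is its dynamical scale, then in this limit
\begin{equation}
E^2-\vec p^{\,2}\sim-\frac{48}{11\,\pt^2\log(1/\Lambda^2\pt^2)}\,.
\label{asym}
\end{equation}
No order of the planar expansion changes this asymptotic form.

\subsection{Checks}

The $\mu$ dependence of $\lambda$ cancels that of $\LL$ in \eqref{main2}. Two further checks test the constant.

\medskip\noindent
{\it Gauge independence.} The position of the propagator pole should not depend on the gauge parameter $\xi$ \cite{BDF}. Both terms in \eqref{Gpar} do depend on it. We verify the cancellation to first order in $\zeta=1-\xi$.

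At two loops, add $-\zeta k_{3\mu}k_{3\nu}/k_3^4$ to a gluon propagator. Define $J'=k_2\cdot k_3/(k_2^2k_3^4)$ and
\[
X=\frac{(k_1^2-k_2^2)^2}{4k_3^2\DD}-\frac J2\simeq J'\,,\qquad
Y=-\frac{k_1^2\,k_2\cdot k_3+k_2^2\,k_1\cdot k_3}{k_3^2\DD}\simeq-2J'\,.
\]
The table changes by $\zeta X$ for each scalar, by $\zeta Y$ for each Weyl fermion, and by $\zeta[(d-1)X+Y/2]$ for the gluons and ghosts together. Hence $\delta I_2\simeq2\zeta\nu J'$. The double-trace term has its legs on faces 2 and 3. We have
\[
\int_k\frac{k_\mu e^{-ik\cdot\ell}}{k^4}=\frac{-i\ell_\mu}{8\pi^2\ell^2}\,,\qquad
\int_k\frac{k_\mu e^{ik\cdot\ell}}{k^2}=\frac{i\ell_\mu}{2\pi^2\ell^4}\,.
\]
So $J'=-q_{21}\cdot q_{31}/(q_{21}^4q_{31}^2)$ transforms to $-G(\pt)^2$. In \eqref{Gpar} this replaces $\kappa$ by $\kappa-\zeta\nu$, which multiplies the pole by $1+2\zeta\lh$.

At one loop the gluon operator is ${\cal M}={\cal H}+\xi^{-1}DD^\dagger$, where ${\cal H}$ is the Hessian of $g^2S$. Let $j=g^2\delta S/\delta A$ and ${\cal E}=-i[j,\cdot\,]$, so that ${\cal E}$ is the change of $D$ under $\delta_jA=j$. Gauge invariance gives ${\cal H}D={\cal E}$. At $\xi=1$ this means ${\cal M}D=D\Delta+{\cal E}$, with $\Delta=D^\dagger D$. Up to a constant and terms of order ${\cal E}^2$,
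\begin{equation}
\delta\Gamma=\frac\zeta2\Tr D^\dagger{\cal M}^{-1}D=-\frac\zeta2\Tr\Delta^{-2}D^\dagger{\cal E}=\frac\zeta4\,\delta_j\Tr\Delta^{-1}\,.
\end{equation}
The ${\cal E}^2$ terms are of order $p^2\eta^2\log\eta$. Applying \eqref{SL} to the integrand $1/q_{12}^2$ gives $\Tr\Delta^{-1}=\frac{N^2}{4\pi^2}\int_p|{\cal A}_\parallel|^2+\dots$, and $j_\parallel=p^2{\cal A}_\parallel$. Thus $\delta\Gamma_\parallel=\zeta p^2/4\pi^2$. The kinetic term is also multiplied by $1+2\zeta\lh$, and the zero does not move.

\medskip\noindent
{\it The Debye mass.} The same integrands describe the commutative pure gauge theory at temperature $T$. Keep the non-zero Matsubara modes, and take a diagonal $A_0$ with eigenvalue differences $A_{ab}$. Then \eqref{I1} gives the potential $\frac{T^2}6\sum A_{ab}^2$. Each propagator in \eqref{I2} sums to $T^2/12+A_{ab}^2/8\pi^2$, so the two-loop term multiplies this potential by $1+2\lh$.

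In \eqref{Pi} one sums over windings $\ell_0=n/T$, with $\sum_{n\neq0}1=-1$. The kinetic term is that of \eqref{oneloop}, with $\LL$ replaced by $\LL_T=2\log(\mu e^{\gamma_E}/4\pi T)$. The squared Debye mass is therefore corrected by the factor $1+\lh(\frac{11}3\LL_T+2-\frac13)$. The constant $\frac53$ is the known two-loop value \cite{BN}.

\subsection{The Scalars}

The phase \eqref{phase} holds for scalar legs too. In a constant diagonal scalar background the one-loop integrand is $\frac12{\rm Str}\log(q_{12}^2+m_{12}^2)$. The pole comes from the part of ${\rm Str}\,m_{12}^2$ of the form $Q_{ij}\phi_1^i\phi_2^j$.

The $d-1$ vector modes have squared mass $(\phi_1-\phi_2)^2$. The scalar mass matrix contains $h_{ikjl}\phi_1^i\phi_2^j$. The fermion mass matrix is $y^i\phi_1^i+(y^i)^T\phi_2^i$. The gauge dependent masses cancel against the ghosts. With $y^*$ the complex conjugate matrix,
\begin{equation}
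\begin{split}
\Gamma_{ij}&=\frac{p^2}\lambda\delta_{ij}+\frac{Q_{ij}}{4\pi^2\pt^2}+\dots\,,\\
Q_{ij}&=-2(d-1)\delta_{ij}+h_{ikjk}-4\,{\rm Re}\,\tr(y^iy^{j*})\,.
\end{split}
\label{Q}
\end{equation}
Special cases of this one-loop formula appear in \cite{AL,ABKR}. The matrix $Q$ is real and symmetric, and a negative eigenvalue means a tachyon.

In the type 0 theory $Q_{ij}=-16\delta_{ij}$, and we can go to the next order. We define the theory by imposing \eqref{hcomm} on the $\overline{\rm MS}$ coupling at the scale $\mu$. We use the reduction of the ten-dimensional background Feynman gauge. The $U(1)$ scalars then enter the two-loop graphs through commutators, so section 3.2 applies to them. There are three contributions.

First, the one-loop kinetic term comes only from the gluon magnetic moment, the $-8$ in \eqref{Pi}. It equals $p^2(1-4\lh\LL)/\lambda$.

Second, the two-loop integrand is \eqref{I2} with $q_{ab}^2\to q_{ab}^2+(\phi_a-\phi_b)^2$. It has no term in $\phi_1\phi_2$. The terms in $\phi_1\phi_3$ and $\phi_2\phi_3$ multiply a scaleless tadpole. The two-loop graphs therefore give no pole.

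Third, there are counterterms. The magnetic moment requires a multiple of $S$, which changes no mass. Each of the eight degrees of freedom also has the usual heat kernel divergence $-\frac1{32\pi^2\epsilon}\int\Tr(\frac12U^2+\frac1{12}\Omega_{\mu\nu}^2)$, with $U=[\phi^i,[\phi^i,\cdot\,]]$ and $\Omega=-i[F,\cdot\,]$. Its planar part is cancelled by
\[
\frac\rho{g^2}\int d^4x\,\tr\Big(-\frac1{12}F_{\mu\nu}F_{\mu\nu}+\frac12\phi^i\phi^i\phi^j\phi^j\Big)\,,\qquad\rho=\frac{4\lh}\epsilon\,.
\]
This multiplies the squared vector mass by $1+\rho/3$ and adds $2\rho\,\delta_{ij}$ to $h_{ikjk}$. By \eqref{Q},
\[
\delta Q_{ij}=2\rho\Big(1-\frac{d-1}3\Big)\delta_{ij}=\frac{16}3\lh\,\delta_{ij}\,.
\]
The divergence cancels, as it must when the two-loop graphs vanish. The six $U(1)$ scalars thus obey
\begin{equation}
E^2=\vec p^{\,2}-\frac{4\lambda}{\pi^2\pt^2}\Big[1+\lh\Big(4\LL-\frac13\Big)+\dots\Big]\,.
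\label{scalars}
\end{equation}
Equations \eqref{type0} and \eqref{scalars} give the next order for both tachyonic propagators of \cite{AL}.

\section{Tachyonic Instabilities with $N_B=N_F$}

For $\nu=0$ the two-loop term is the leading one, and \eqref{main2} becomes
\begin{equation}
E^2=\vec p^{\,2}+\frac{\kappa\lambda^2}{4\pi^4\pt^2}+\dots
\label{nu0}
\end{equation}
The photon is tachyonic if $\kappa<0$. Here the couplings are those at $\mu\sim1/|\pt|$. For $\vec p$ in the non-commutative plane, $|\vec p|\sim1/(\theta\mu)$, so a tachyonic mode has $E^2<0$ when $\theta\mu^2$ is large enough.

The coefficient $\kappa$ is tied to the scalar poles. Split $y^i$ into its symmetric and antisymmetric parts $y_S^i$ and $y_A^i$. They multiply an anticommutator and a commutator, respectively. We have $|y|^2=|y_S|^2+|y_A|^2$ and $\tr(y^iy^{i*})=|y_S|^2-|y_A|^2$. Equations \eqref{kappa} and \eqref{Q} then read
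\begin{align*}
\kappa&=\frac\nu2+\frac34n_s+\frac14h_{iijj}-\frac12\big(|y_S|^2+|y_A|^2\big)\,,\\
Q_{ii}&=-6n_s+h_{ijij}-4\big(|y_S|^2-|y_A|^2\big)\,.
\end{align*}
Together they give the sum rule
\begin{equation}
\kappa=\frac\nu2-\frac18Q_{ii}-|y_S|^2+\frac18\big(2h_{iijj}+h_{ijij}\big)\,.
\label{sumrule}
\end{equation}

Suppose that $\nu=0$ and that the potential vanishes on commuting matrices, as it does on D-branes in flat space. Then the totally symmetric part of $h$ is zero. The last term of \eqref{sumrule} is proportional to its double trace, so
\begin{equation}
\kappa=-\frac18Q_{ii}-|y_S|^2\,.
\end{equation}
If $Q$ has a negative eigenvalue, a scalar is tachyonic at one loop. If it has none, then $\kappa\leq0$, with equality only for $Q=0$ and $y_S=0$. We have shown the following.

\begin{quote}
{\it At large $N$ and weak coupling, a theory \eqref{action} with $N_B=N_F$ whose potential vanishes on commuting scalars has a one-loop scalar tachyon or a two-loop photon tachyon, unless $Q=0$ and all its Yukawa couplings are commutators.}
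\end{quote}

As an example, take the fields and the potential of the ${\cal N}=4$ theory, with $y^i=\alpha\Sigma^i+\sigma S^i$ and real $\alpha,\sigma$. The antisymmetric matrices $\Sigma^i$ are the supersymmetric couplings. The $S^i$ are six symmetric $4\times4$ matrices, and $\tr\Sigma^i\Sigma^{j\dagger}=\tr S^iS^{j\dagger}=4\delta^{ij}$. Then
\begin{equation}
Q_{ij}=16(\alpha^2-\sigma^2-1)\,\delta_{ij}\,,\qquad\kappa=12(1-\alpha^2-\sigma^2)\,.
\end{equation}
The one-loop poles give no tachyonic boson in the whole region $\alpha^2\geq1+\sigma^2$. On its boundary no bosonic propagator has a one-loop pole at all. At two loops the photon is tachyonic throughout this region, except at the supersymmetric points $\alpha=\pm1$, $\sigma=0$.

The hypothesis on the potential is needed. Add $u(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}-\frac13\delta_{ik}\delta_{jl})$, with $u>0$, to the tensor $h$ of the ${\cal N}=4$ theory. This keeps $Q=0$ and gives $\kappa=10u>0$.

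\section{Discussion}

The action of \cite{AL,MVR} has a finite two-loop extension, \eqref{main1}, which leads to the dispersion relation \eqref{main2}. In the planar limit higher loops do not strengthen the pole by any power. For $N_B>N_F$ the tachyon is thus a weak coupling effect, with calculable corrections. For $N_B=N_F$ counting degrees of freedom is not enough, and the interactions decide the question through $\kappa$ and $Q$.

These results hold order by order in the loop expansion. They do not identify the endpoint of the instability. The multi-trace action holds for every $N$, but the dispersion relations assume that $N\to\infty$ is taken first. At order $1/N^2$ the unstable modes circulate in loops, and we make no claim about those graphs or their renormalization. For scalar legs we have treated only the two-point function.

We have not derived the two-loop term from string theory. In the picture of \cite{AL} it should come from the world-sheet with three boundaries, and for type 0B the value $\kappa=16$ gives a definite target. The sign correspondence between closed string tachyons and infrared poles was established in \cite{ALU} at one loop. It would be interesting to test it in brane models where, as in section 5, the first tachyon appears at two loops.

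\end{document}
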